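\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\WP}{\mathrm{WPQSym}}
\newcommand{\WQ}{\mathrm{WCQSym}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
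\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\begin{document}
\setcounter{section}{-1}

\title[The structure of the weak peak algebra]{On the structure of the algebra of weak peak quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the ring WPQSym of weak peak quasisymmetric functions introduced by Li. First we prove that it is the $\bZ$-span of the rescaled monomial functions $2^{\ell(\al)}M_\al$, where $\al$ runs over all weak compositions. Hence it is the whole algebra of weak composition quasisymmetric functions once $2$ is inverted, and $\bZ[x]\otimes\WP$ is the free commutative Rota-Baxter algebra of weight $2$ on one generator. Then we give all linear relations among the weak peak functions, two $\bZ$-bases made of them, and a bigraded Hilbert series. One of the bases completes the family proposed by Li, which turns out not to span. We work throughout with a $q$-deformation over an integral domain, and find exactly the parameters $q\ne-1$ for which the structure theorem holds.
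\end{abstract}

\maketitle

\section{Introduction}

The peak functions of Stembridge \cite{Ste} span a Hopf subalgebra PQSym of Gessel's algebra QSym of quasisymmetric functions; see \cite{BMSW,Ge}. This subalgebra is small, since its rank in degree $n$ is a Fibonacci number, against $2^{n-1}$ for QSym. It belongs to a family indexed by roots of unity. On the dual side, the $(1-q)$-transform of noncommutative symmetric functions \cite{GKL,KLT} degenerates at roots of unity, and its images are the higher order peak algebras of Krob and Thibon \cite{KT}. More recently, Grinberg and Vassilieva introduced a $q$-weight on enriched $P$-partitions \cite{GV1}. In \cite{GV2} they found linear relations and a basis for the proper subalgebra of QSym obtained when $-q$ is a nontrivial complex root of unity.

In another direction, Guo, Thibon and Yu \cite{GTY} enlarged QSym to the Hopf algebra WCQSym, whose monomial basis $M_\al$ is indexed by weak compositions. It realizes the mixable shuffle algebra of weight $1$, from which the free commutative Rota-Baxter algebra of weight $1$ on one generator is built \cite{GK}. See \cite{GGP,GTY2} for later developments.

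In \cite{Li}, Li used enriched $P$-partitions to attach a weak peak function $K_\al\in\WQ$ to each weak composition $\al$, and studied the $\bZ$-span WPQSym of these functions. The main result \cite[Theorem 3.6]{Li} states that WPQSym is a graded subring of WCQSym, and that the $K_\al$ indexed by a certain set $\PC$ form a basis. It is further shown there that WPQSym is a Hopf subalgebra, and a Rota-Baxter subalgebra over $\bQ$. (We always quote the arXiv version of \cite{Li}.)

Here we identify this subring. The answer is quite unlike the classical one, namely
\begin{equation}\label{main}
\WP=\bigoplus_{\al}\bZ\,2^{\ell(\al)}M_\al,
\end{equation}
where $\al$ runs over \emph{all} weak compositions and $\ell(\al)$ is the number of parts. Thus WPQSym and WCQSym coincide over $\bZ[\frac12]$. Over $\bZ$, the ring WPQSym is the mixable shuffle algebra of weight $2$. The three subalgebra properties above are immediate from \eqref{main}.

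We also settle the linear structure. The $K_\al$ such that $\al$ has parts in $\{0,1,2\}$ and does not end in $2$ form a $\bZ$-basis. So do the $K_\al$ such that each part $1$ of $\al$ is the last part or is next to a zero. The second basis properly contains the family indexed by $\PC$. Hence the basis assertion of \cite[Theorem 3.6]{Li} needs a correction: that family is independent, but it has infinite corank in each positive weight. We list all linear relations among the $K_\al$. They are homogeneous in the number of zeros, and the resulting ranks, counted by total weight, are twice the Pell numbers.

Our proofs apply to the $q$-weighted functions over any integral domain with $q\neq-1$. We show that these functions span $\bigoplus_\al k\,(1+q)^{\ell(\al)}M_\al$ over the domain $k$ if and only if each of the elements $1-q+\cdots+(-q)^{n-1}$ is zero or a unit. In particular, over a field the span never degenerates, even at roots of unity.

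The method builds on \cite{KT}. There the generating series $\sigma(t)$ of noncommutative complete functions is divided by its section $E(t)$ in degrees divisible by the order $r$ of the root of unity. This gives one free generator in each degree not divisible by $r$. For weak compositions there is an extra letter $a$, corresponding to the part $0$. The new point is that the conjugate $E(t)^{-1}aE(t)$ supplies a free generator in each of the missing degrees, and does so integrally.

The paper is arranged as follows. In $\S1$ we fix notation and recall the functions involved. In $\S2$ we encode their monomial expansions in one noncommutative series. In $\S3$ we prove the structure theorem, together with the first basis and the Hilbert series. In $\S4$ we obtain the linear relations and the second basis. In $\S5$ we draw the consequences for Rota-Baxter algebras and for the descent-to-peak map of \cite{Li}.

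\section{Background}

\subsection{Notations and definitions}
A \textit{weak composition} is a finite, possibly empty, sequence of elements of $\bN=\{0,1,2,\dots\}$. Let $\WC$ be the set of all of them. For $\al\in\WC$ we write $\ell(\al)$ for its length, $\ell_0(\al)$ for its number of zeros, $|\al|$ for its sum or \textit{weight}, and $\|\al\|=|\al|+\ell_0(\al)$ for its \textit{total weight}. The \textit{bidegree} of $\al$ is $(\ell_0(\al),|\al|)$. For $\mathcal S\subseteq\WC$, the finite set of its elements of bidegree $(m,n)$ is denoted by $\mathcal S_{m,n}$. A \textit{composition} has no zeros, and $\mu\vDash n$ means that $\mu$ is a composition of weight $n$. Exponents inside a weak composition denote repeated parts.

Write $\be\preceq\al$ if $\be$ is obtained from $\al$ by splitting positive parts into positive parts. This order preserves the bidegree, and its intervals are Boolean lattices. The concatenation of $\al$ and $\be$ is $\al\be$ or $(\al,\be)$. We call the pair $\al,\be$ \textit{linked} if $\al$ ends with a positive part and $\be$ begins with one. In that case $\al\odot\be$ is obtained from $\al\be$ by adding these two parts together. Otherwise we set $\al\odot\be=\al\be$.

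Throughout, $k$ is an integral domain and $q\in k\setminus\{-1\}$. Put
\[\la=1+q,\qquad\ze=-q,\qquad c_0=0,\qquad c_n=1+\ze+\cdots+\ze^{n-1}\quad(n\geq1).\]
Let $r$ be the least $n\geq1$ with $c_n=0$, and let $r=\infty$ if there is none. Then $r\geq2$. Since $\la c_n=1-\ze^n$ and $c_{n+j}=c_n+\ze^nc_j$, for finite $r$ we have
\begin{equation}\label{per}
\ze^r=1,\qquad c_{n+r}=c_n.
\end{equation}
We say that $(k,q)$ satisfies \textit{condition} (U) if every $c_n$ is zero or a unit of $k$. It holds whenever $k$ is a field. It also holds for $(k,q)=(\bZ,1)$, which is the case of \cite{Li}. There $\la=r=2$, and $c_n$ is $1$ for odd $n$ and $0$ for even $n$.

\subsection{Weak composition quasisymmetric functions}
Following \cite{GTY}, we use commuting symbols $x_i^n$ ($i\geq1$, $n\in\bN$) with $x_i^mx_i^n=x_i^{m+n}$, where $x_i^0$ is \emph{not} identified with $1$. The algebra $\WQ_k$ is the free $k$-module on the series
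\[M_\al=\sum_{i_1<\cdots<i_l}x_{i_1}^{\al_1}\cdots x_{i_l}^{\al_l},\qquad\al=(\al_1,\dots,\al_l)\in\WC.\]
It is graded by weight, and it is a Hopf algebra with $\Delta(M_\al)=\sum_{\be\ga=\al}M_\be\otimes M_\ga$. We omit the subscript $k$ when $k=\bZ$.

The \textit{mixable shuffle algebra} $\Sh_\la^+(x)$ of \cite{GK} can be described as the free $k$-module on $\WC$, with unit $\emptyset$ and product
\[(i,\al)*_\la(j,\be)=\big(i,\al*_\la(j,\be)\big)+\big(j,(i,\al)*_\la\be\big)+\la\,\big(i+j,\al*_\la\be\big).\]
The $M_\al$ multiply according to $*_1$. Now define
\[N_\al=\la^{\ell(\al)}M_\al,\qquad L=\bigoplus_{\al\in\WC}kN_\al\subseteq\WQ_k.\]
Each use of the third term of the recursion lowers the length by one, so the $N_\al$ multiply according to $*_\la$. Therefore $L$ is a graded subalgebra, and
\begin{equation}\label{iso}
\Sh_\la^+(x)\longrightarrow L,\qquad\al\longmapsto N_\al
\end{equation}
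is an isomorphism of algebras.

\subsection{Weak peak quasisymmetric functions}
We recall the labeled chain $P_\al$ from \cite[\S2.1]{Li}. Reading $\al$ from left to right, each zero contributes one \textit{overlined} element, and each positive part $s$ contributes $s$ \textit{plain} elements. The step from an element to the next one is a \textit{descent} if the former is the last element of a positive part. All other steps are \textit{ascents}. Only this pattern matters below.

Order the nonzero integers as $-1,1,-2,2,\dots$. An \textit{enriched $P_\al$-partition} is a weakly increasing map $f$ from $P_\al$ to this ordered set, such that equal positive values on consecutive elements occur only across ascents, and equal negative values only across descents. Let $\mathrm{neg}(f)$ be the number of elements with negative value. Using the weight of \cite{GV1}, define
\[K^{(q)}_\al=\sum_fq^{\mathrm{neg}(f)}\prod_{p\text{ overlined}}x_{|f(p)|}^0\prod_{p\text{ plain}}x_{|f(p)|}^1,\]
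and let $\WP_k^{(q)}$ be the $k$-span of these series. We drop the superscript of $K_\al^{(q)}$ when $q$ is understood. At $q=0$ they are the fundamental basis $F_\al$ of \cite{GTY}. At $q=1$ they are the weak peak functions of \cite{Li}, and $\WP=\WP^{(1)}_\bZ$.

The set $\PC$ of \cite{Li} consists of those $\al$ for which each descent of $P_\al$ is a peak, that is, comes right after an ascent. Equivalently,
\begin{equation}\label{pc}
\PC=\{\al\in\WC\mid\text{each part $1$ of $\al$ is last or comes right after a zero}\}.
\end{equation}

\section{Noncommutative series and weak peak quasisymmetric functions}

Let $V$ be the free $k$-module with basis $\{v_\al\}_{\al\in\WC}$, and let $V_{m,n}$ be its part of bidegree $(m,n)$. Our aim is to find the image and the kernel of
\[\Psi:V\longrightarrow\WQ_k,\qquad v_\al\longmapsto K_\al.\]

\subsection{The dual algebra}
Let $A$ be the algebra of all formal series over $k$ in noncommuting letters $h_0,h_1,h_2,\dots$. We write $a=h_0$, and $h_\al=h_{\al_1}\cdots h_{\al_l}$. The word $h_\al$ has the length, weight and bidegree of $\al$. Pair $A$ with $V$ by setting $\lan h_\al,v_\be\ran=1$ if $\al\preceq\be$, and $0$ otherwise. Put
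\[R_\al=\sum_{\be\succeq\al}(-1)^{\ell(\al)-\ell(\be)}h_\be,\qquad e_\al=\sum_{\be\preceq\al}(-1)^{\ell(\be)-\ell(\al)}v_\be.\]
By M\"obius inversion, $\{e_\al\}$ is a basis of $V$ and $\lan R_\al,v_\be\ran=\lan h_\al,e_\be\ran=\de_{\al\be}$. In particular, $\lan X,e_\al\ran$ is the coefficient of $h_\al$ in $X$.

For compositions, the $R_\al$ are the ribbon functions of \cite{GKL}. Sorting the terms of $R_{\be\ga}$ according to whether the two middle parts are merged, we get
\begin{equation}\label{rib}
R_\be R_\ga=\begin{cases}R_{\be\ga}+R_{\be\odot\ga},&\text{if $\be,\ga$ are linked},\\R_{\be\ga},&\text{otherwise}.\end{cases}
\end{equation}
With a central variable $t$, define $\sigma(t)=1+\sum_{n\geq1}h_nt^n$ and
\begin{equation}\label{Y}
Y(t)=\sum_{n\geq0}Y_nt^n=\sigma(\ze t)^{-1}\Big(\sum_{n\geq1}c_nh_nt^n+\frac a{1-a}\,\sigma(t)\Big).
\end{equation}
For $a=0$ this is $(\sigma(\ze t)^{-1}\sigma(t)-1)/(1-\ze)$, the normalized transform of \cite{KLT,KT}.

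Call a sequence $X=(X_n)_{n\geq0}$ in $A$ \textit{admissible} if each $X_n$ involves only nonempty words of weight $n$. The sequences $Y=(Y_n)$ and $h=(h_n)$ are admissible. For admissible $X$, put $X_\ga=X_{\ga_1}\cdots X_{\ga_l}$ and
\[\Psi_X:V\longrightarrow L,\qquad v\longmapsto\sum_{\ga\in\WC}\lan X_\ga,v\ran N_\ga.\]
The sum is finite, because each word in $X_\ga$ has weight $|\ga|$ and contains at least $\ell_0(\ga)$ letters $a$. Note that $\Psi_h(e_\al)=N_\al$, so $\Psi_h$ is bijective.

\subsection{The monomial expansion}
At $q=1$, the first half of the next proof is the argument of \cite[Prop. 2.4]{Li}.

\begin{prop}\label{exp}
We have $\Psi=\Psi_Y$. In particular, $\WP_k^{(q)}\subseteq L$.
\end{prop}
\begin{proof}
Each interval of $P_\al$ has the same pattern of overlines and descents as $P_\be$ for a unique $\be$, which we call its shape. A step between two plain elements may be an ascent or a descent, while every other step is determined by the overlines. Hence $P_\al$ can be cut into two intervals of shapes $\be,\ga$ exactly when $\al\in\{\be\ga,\be\odot\ga\}$. By \eqref{rib} and induction, $\lan R_{\be_1}\cdots R_{\be_l},v_\al\ran$ is $1$ if $P_\al$ can be cut into consecutive intervals of shapes $\be_1,\dots,\be_l$, and is $0$ otherwise.

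For an enriched $P_\al$-partition $f$, the nonempty fibres of $|f|$ form such a cut, and the signs are chosen on each fibre independently. Consider a fibre $|f|=i$ of shape $\be$. There $f$ equals $-i$ on the first $j$ elements, which are joined by descents, and equals $i$ on the others, which are joined by ascents. So the steps of $P_\be$ must be some number $d$ of descents followed by ascents only, and then the choices are $j=d$ and $j=d+1$. Put $\chi(\be)=q^d$ for such $\be$, and $\chi(\be)=0$ for all other $\be$. The fibre contributes $\la\chi(\be)x_i^{|\be|}$, and therefore
\[K_\al=\sum_{l\geq0}\ \sum_{\be_1,\dots,\be_l\neq\emptyset}\chi(\be_1)\cdots\chi(\be_l)\,\lan R_{\be_1}\cdots R_{\be_l},v_\al\ran\,N_{(|\be_1|,\dots,|\be_l|)}.\]

It remains to check that $Y(t)=\sum_{\be\neq\emptyset}\chi(\be)R_\be t^{|\be|}$. The shapes with $d$ descents followed by ascents only are
\[(1^d,s),\qquad(1^d,0^j),\qquad(1^d,0^j,s),\qquad j,s\geq1.\]
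By \eqref{rib} we have $R_{1^d}h_s=R_{(1^d,s)}+R_{(1^{d-1},s+1)}$ for $d,s\geq1$. By telescoping, $\sigma(\ze t)^{-1}=\sum_{d\geq0}q^dR_{1^d}t^d$. So the first summand in \eqref{Y} produces each $R_{(1^d,s)}$ with coefficient $q^dc_s+q^{d+1}c_{s-1}=q^d$. The second summand produces each $R_{(1^d,0^j)}$ and each $R_{(1^d,0^j,s)}$ with coefficient $q^d$. No other terms occur.
\end{proof}

\begin{exam}\label{ex}
For $q=1$, listing the cuts gives $K_2=K_{11}=N_2+N_{11}$ and
\begin{align*}
K_{02}&=N_2+N_{11}+N_{02}+N_{011},&K_{011}&=N_{11}+N_{02}+N_{011},\\
K_{110}&=N_2+N_{11}+N_{20}+N_{110},&K_{20}&=N_{11}+N_{20}+N_{110}.
\end{align*}
Thus $2M_2=K_{02}-K_{011}=K_{110}-K_{20}$ lies in WPQSym, although no nonzero multiple of $M_2$ lies in PQSym.
\end{exam}

The following lemma allows us to replace $Y$ by a simpler sequence.

\begin{lem}\label{change}
Let $X,Z$ be admissible sequences. Suppose that there are $b_n,b_{n,\de}\in k$ with
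\[X_n=b_nZ_n+\sum_{|\de|=n,\ \ell(\de)\geq2}b_{n,\de}Z_\de,\qquad n\geq0.\]
Then $\Psi_X=g\circ\Psi_Z$ for a weight-preserving linear map $g:L\to L$ such that
\begin{equation}\label{g}
g(N_\de)=b_{\de_1}\cdots b_{\de_l}N_\de+\text{terms $N_\ga$ with $\ell(\ga)<l$},\qquad l=\ell(\de).
\end{equation}
If all the $b_n$ are units, then $g$ is bijective.
\end{lem}
\begin{proof}
Multiplying the given expansions, we get $X_\ga=\sum_{|\de|=|\ga|}g_{\ga\de}Z_\de$. Here $g_{\ga\ga}=\prod_ib_{\ga_i}$, and any other nonzero $g_{\ga\de}$ has $\ell(\ga)<\ell(\de)$. Only finitely many weak compositions have a given weight and bounded length, so we may define $g(N_\de)=\sum_\ga g_{\ga\de}N_\ga$. Then \eqref{g} holds and $\Psi_X=g\circ\Psi_Z$. The last assertion follows from \eqref{g} by induction on the length.
\end{proof}

\section{The structure of the algebra of weak peak quasisymmetric functions}

For the next two lemmas, assume that (U) holds and $r<\infty$. Define
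\[E(t)=1+\sum_{j\geq1}h_{jr}t^{jr},\qquad T(t)=E(t)^{-1}\sum_{r\nmid n}h_nt^n,\qquad U(t)=E(t)^{-1}aE(t).\]
The series $1+T=E^{-1}\sigma$ is the one used in \cite[\S3.2]{KT}. All exponents of $t$ in $U$ are multiples of $r$, and none of those in $T$ is. So we can define an admissible sequence $Z=(Z_n)_{n\geq0}$ by
\[T(t)=\sum_{r\nmid n}Z_nt^n,\qquad U(t)=\sum_{r\mid n}Z_nt^n.\]

\begin{lem}\label{fac}
There is a linear automorphism $g$ of $L$ such that $\Psi=g\circ\Psi_Z$.
\end{lem}
\begin{proof}
By definition and by \eqref{per}, we have
\begin{align*}
\sigma(t)&=E(t)(1+T(t)),&\sigma(\ze t)&=E(t)(1+T(\ze t)),\\
\sum_{n\geq1}c_nh_nt^n&=E(t)\sum_{r\nmid n}c_nZ_nt^n,&a^jE(t)&=E(t)U(t)^j.
\end{align*}
When these are substituted into \eqref{Y}, the factor $E(t)$ cancels, and
\[Y(t)=(1+T(\ze t))^{-1}\Big(\sum_{r\nmid n}c_nZ_nt^n+\sum_{j\geq1}U(t)^j\,(1+T(t))\Big).\]
Expand the right side in the products $Z_\de$. The term of length one in $Y_n$ is $c_nZ_n$ if $r\nmid n$, and $Z_n$ if $r\mid n$. By (U) and \eqref{per}, $c_n$ is a unit when $r\nmid n$. Now apply Prop. \ref{exp} and Lemma \ref{change}.
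\end{proof}

Let
\[\mG=\{\al\in\WC\mid\text{all parts of $\al$ are at most $r$, and $\al$ does not end in $r$}\}.\]
For $n=jr+i$ with $0\leq i<r$, put $\hat n=(r^j,i)$. For $\de\in\WC$, let $\hat\de$ be the concatenation of $\hat\de_1,\dots,\hat\de_l$. Cutting an element of $\mG$ after each part less than $r$, we see that $\de\mapsto\hat\de$ is a bijection from $\WC$ onto $\mG$. It extends the bijection of \cite[\S3.1]{KT}, where $i=0$ is not allowed. Let $L^{m,n}$ be the span of the $N_\de$ with $\hat\de\in\mG_{m,n}$. These $\de$ are the ones of weight $n$ with exactly $m$ parts divisible by $r$, zeros included. Clearly $L=\bigoplus_{m,n}L^{m,n}$.

\begin{lem}\label{tri}
The map $\Psi_Z$ sends $V_{m,n}$ into $L^{m,n}$, and the elements $\Psi_Z(v_\al)$, $\al\in\mG_{m,n}$, form a $k$-basis of $L^{m,n}$.
\end{lem}
\begin{proof}
The element $Z_n$ is homogeneous of bidegree $(1,n)$ if $r\mid n$, and of bidegree $(0,n)$ otherwise. So $Z_\de$ has the bidegree of $\hat\de$, which proves the first assertion.

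If $\al\in\mG$ and $\be\preceq\al$, then $\be\in\mG$. Hence the $v_\al$ and the $e_\al$ with $\al\in\mG_{m,n}$ are two bases of the same submodule. It suffices to show that the square matrix
\[\big(\lan Z_\de,e_\al\ran\big)_{\hat\de,\,\al\in\mG_{m,n}}\]
is invertible over $k$. Its entry is the coefficient of $h_\al$ in $Z_\de$, which does not change if we set $h_s=0$ for all $s>r$. After this specialization $E(t)=1+h_rt^r$, and so $Z_0=a$ and
\begin{align*}
Z_{jr+i}&=(-1)^jh_r^jh_i&&(j\geq0,\ 0<i<r),\\
Z_{jr}&=(-1)^j\big(h_r^ja-h_r^{j-1}ah_r\big)&&(j\geq1).
\end{align*}
In each case $Z_s$ is $\pm h_{\hat s}$, plus possibly a multiple of one lexicographically smaller word of the same length. It follows that $Z_\de$ specializes to $\pm h_{\hat\de}$ plus a combination of lexicographically smaller words of the same length. The matrix is therefore triangular, with diagonal entries $\pm1$.
\end{proof}

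We can now prove the main result. Let $W_{m,n}$ be the $k$-span of the $K_\al$ with $\al\in\WC_{m,n}$.

\begin{theorem}\label{str}
Let $k$ be an integral domain and $q\in k\setminus\{-1\}$. Then
\[\WP_k^{(q)}=\bigoplus_{\al\in\WC}k\,(1+q)^{\ell(\al)}M_\al\]
if and only if $(k,q)$ satisfies condition {\rm(U)}. In that case the following also hold.

{\rm(1)} If $r=\infty$, then $\{K_\al\}_{\al\in\WC}$ is a $k$-basis of $\WP_k^{(q)}$.

{\rm(2)} If $r<\infty$, then $\WP_k^{(q)}=\bigoplus_{m,n}W_{m,n}$, the family $\{K_\al\}_{\al\in\mG_{m,n}}$ is a $k$-basis of $W_{m,n}$, and
\begin{equation}\label{hil}
\sum_{m,n\geq0}(\operatorname{rank}W_{m,n})\,z^mt^n=\frac{1-t^r}{1-z-t-t^2-\cdots-t^r}.
\end{equation}
\end{theorem}
\begin{proof}
First suppose that (U) holds and $r<\infty$. By Lemmas \ref{fac} and \ref{tri}, $W_{m,n}=g(L^{m,n})$, and this module has the basis $\{K_\al\}_{\al\in\mG_{m,n}}$. As $g$ is an automorphism of $L=\bigoplus L^{m,n}$, the sum of the $W_{m,n}$ is direct and equals $L$. The set $\mG$ is the free monoid on the blocks $(r^j,i)$ with $0\leq i<r$. These have generating function $(z+t+\cdots+t^{r-1})/(1-t^r)$, which gives \eqref{hil}.

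For the other cases, we compare $Y$ with $h$. By \eqref{Y}, up to words of length at least two we have $Y_0=h_0$, and $Y_n=c_nh_n$ for $n\geq1$. By Lemma \ref{change}, $\Psi=g'\circ\Psi_h$, where $g'$ satisfies \eqref{g} with $b_0=1$ and $b_n=c_n$ for $n\geq1$. Since $\Psi_h$ is bijective, $\WP_k^{(q)}=g'(L)$. If (U) holds and $r=\infty$, then $g'$ is bijective, so $\Psi$ is an isomorphism onto $L$.

Finally suppose that (U) fails, and take the least $n\geq1$ such that $c_n$ is not a unit. Then $c_n\neq0$, for otherwise \eqref{per} would imply (U). So all diagonal coefficients of $g'$ in weight $n$ are nonzero. Suppose that $N_{(n)}=g'(y)$, where we may take $y\in L$ of weight $n$. As $k$ is a domain, the terms of maximal length in $y$ survive in $g'(y)$. Hence $y=bN_{(n)}$ for some $b\in k$, and $bc_n=1$, a contradiction. Thus $N_{(n)}\notin\WP_k^{(q)}$.
\end{proof}

The case $(k,q)=(\bZ,1)$ reads as follows.

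\begin{cor}\label{one}
Formula \eqref{main} holds. In particular, WPQSym is a graded subring of WCQSym, the two rings coincide over $\bZ[\frac12]$, and
\[\WQ/\WP\cong\bigoplus_{\al\in\WC}\bZ/2^{\ell(\al)}\bZ\]
as abelian groups. The $K_\al$ such that $\al$ has parts in $\{0,1,2\}$ and does not end in $2$ form a $\bZ$-basis of WPQSym.
\end{cor}

\begin{exam}
For $r=2$ and $z=t$, the series \eqref{hil} becomes
\[1+\frac{2t}{1-2t-t^2}=1+2t+4t^2+10t^3+24t^4+58t^5+\cdots.\]
So for $d\geq1$, the weak peak functions with $\|\al\|=d$ span a lattice whose rank is twice the $d$th Pell number. The decomposition in Theorem \ref{str}(2) is not a bigrading of rings, since $K_0K_{00}=3K_{000}-K_0$.
\end{exam}

\section{Linear relations among weak peak quasisymmetric functions}

In this section we assume that (U) holds and $r<\infty$. For compositions and $k=\mathbb C$, the relations and the basis below are those of \cite[Theorems 1--3]{GV2}.

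\subsection{A complete set of relations}
Call $(\be,m,\ga)\in\WC\times\bN\times\WC$ a \textit{reduced triple} if $\be$ does not end in $0$ and $\ga$ does not begin with $0$. Either of $\be,\ga$ may be empty. For such a triple, define
\[\om(\be,m,\ga)=\sum_{i+j=m}\ \sum_{\mu\vDash r}(-1)^{\ell(\mu)-1}v_{(\be,0^i,\mu,0^j)\odot\ga}.\]

\begin{theorem}\label{rel}
The kernel of $\Psi$ is spanned over $k$ by the elements $\om(\be,m,\ga)$. In particular, for $q=1$ the identities
\begin{equation}\label{rel2}
\sum_{i+j=m}K_{(\be,0^i,2,0^j)\odot\ga}=\sum_{i+j=m}K_{(\be,0^i,1,1,0^j)\odot\ga}
\end{equation}
hold for all reduced triples, and they span all $\bZ$-linear relations among the weak peak functions.
\end{theorem}
\begin{proof}
First we pass to the basis $\{e_\al\}$. For a reduced triple put
\[\om'(\be,m,\ga)=\sum_{i+j=m}e_{(\be,0^i,r,0^j,\ga)}+e_{(\be,0^m,r)\odot\ga},\]
where the last term is omitted if $\ga=\emptyset$. Suppose that $\ga\neq\emptyset$. The refinements of $(\be,0^m,r)\odot\ga$ are the $(\be',0^m,\mu,\ga')$ and the $(\be',0^m,\mu)\odot\ga'$, with $\be'\preceq\be$, $\mu\vDash r$ and $\ga'\preceq\ga$. When $\om'$ is expanded in the $v_\al$, those of the first kind cancel the summand with $j=0$. Hence, whether or not $\ga$ is empty,
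\[\om'(\be,m,\ga)=\sum_{\be'\preceq\be,\ \ga'\preceq\ga}(-1)^{\ell(\be')-\ell(\be)+\ell(\ga')-\ell(\ga)}\om(\be',m,\ga').\]
This system is unitriangular, so the $\om$ and the $\om'$ span the same submodule $J$ of $V$.

Next we show that $J\subseteq\Ker\Psi$. Let $A^\circ\subset A$ be the algebra of noncommutative polynomials, which contains all $Z_\de$. Let $A'$ be obtained from $A^\circ$ by adjoining a letter $\xi$, subject only to $a\xi=\xi a$. The part of $A'$ of degree one in $\xi$ has the basis $h_\be a^m\xi h_\ga$, indexed by reduced triples. Define a derivation $\partial:A^\circ\to A'$ by
\[\partial h_n=0\quad(0\leq n<r),\qquad\partial h_r=\xi,\qquad\partial h_n=\xi h_{n-r}\quad(n>r).\]
By the Leibniz rule, for any $X\in A^\circ$ the coefficient of $h_\be a^m\xi h_\ga$ in $\partial X$ is $\lan X,\om'(\be,m,\ga)\ran$.

Applying $\partial$ coefficientwise, we have $\partial\sigma=t^r\xi\sigma$ and $\partial E=t^r\xi E$, so $\partial(E^{-1})=-t^rE^{-1}\xi$. Consequently,
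\[\partial T=\partial(E^{-1}\sigma)=0,\qquad\partial U=t^rE^{-1}(a\xi-\xi a)E=0.\]
Thus $\partial Z_\de=0$ for every $\de$, and so $\lan Z_\de,\om'(\be,m,\ga)\ran=0$. By Lemma \ref{fac}, $J\subseteq\Ker\Psi_Z=\Ker\Psi$.

For the converse, let $V_\mG$ be the span of the $e_\al$, $\al\in\mG$. It is also the span of the $v_\al$, $\al\in\mG$, so $\Psi$ is injective on it by Theorem \ref{str}. It is therefore enough to prove $V=V_\mG+J$. For $\al\notin\mG$ there are two cases.

(i) Some part of $\al$ exceeds $r$. Then $\al=(\be,0^m,r)\odot\ga$ for a reduced triple with $\ga\neq\emptyset$. Modulo $\om'(\be,m,\ga)$, the element $e_\al$ is a combination of elements $e_{\al'}$ with $\ell(\al')=\ell(\al)+1$.

(ii) The last part of $\al$ is $r$. Then $\al=(\be,0^m,r)$ for a reduced triple $(\be,m,\emptyset)$. Modulo $\om'(\be,m,\emptyset)$, we have $e_\al\equiv-\sum_{i<m}e_{(\be,0^i,r,0^{m-i})}$. These indices have the same length as $\al$ and are lexicographically greater.

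Both reductions preserve the bidegree, and both move strictly upward in the order given by length first and lexicographic order second. So the process terminates, and $e_\al\in V_\mG+J$.
\end{proof}

\begin{exam}
For $q=1$, the triples $(\emptyset,0,\emptyset)$, $(\emptyset,1,\emptyset)$ and $(\emptyset,1,(1))$ give
\[K_2=K_{11},\qquad K_{02}+K_{20}=K_{011}+K_{110},\qquad K_{03}+K_{201}=K_{012}+K_{1101}.\]
The four functions in the second relation are distinct by Example \ref{ex}. So the distinct weak peak functions are linearly dependent, unlike Stembridge's functions.
\end{exam}

\subsection{A basis indexed by peak conditions}
Call a block of $r-1$ consecutive parts equal to $1$ in a weak composition \textit{forbidden} if it is immediately followed by a positive part and is not immediately preceded by a zero. Let $\mP$ be the set of weak compositions with no forbidden block.

\begin{theorem}\label{second}
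For all $m,n\in\bN$, the family $\{K_\al\}_{\al\in\mP_{m,n}}$ is a $k$-basis of $W_{m,n}$. Hence $\{K_\al\}_{\al\in\mP}$ is a $k$-basis of $\WP_k^{(q)}$.
\end{theorem}
\begin{proof}
We first prove that the family spans. Given $\al\notin\mP$, choose its rightmost forbidden block and write $\al=(\be,1^{r-1},s,\eta)$, where $s\geq1$ and $\be$ does not end in $0$. If $s\geq2$, put $p=0$ and $\ga=(s-1,\eta)$. If $s=1$, then $\eta$ is empty or begins with $0$, by our choice of the block. In this case write $\eta=(0^p,\ga)$ with $p$ maximal. In both cases $(\be,p,\ga)$ is reduced, and
\[\al=(\be,1^r,0^p)\odot\ga.\]
So $\al$ indexes the term of $\om(\be,p,\ga)$ with $i=0$ and $\mu=(1^r)$. The terms with $\mu\neq(1^r)$ have shorter indices. The terms with $\mu=(1^r)$ and $i\geq1$ have indices that are no longer than $\al$ and are lexicographically smaller. By Theorem \ref{rel} and induction within a bidegree, $\{K_\al\}_{\al\in\mP_{m,n}}$ spans $W_{m,n}$.

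Now we count. Write a weak composition with $m$ zeros as $(\mu_0,0,\mu_1,\dots,0,\mu_m)$, where the $\mu_i$ are possibly empty compositions. It lies in $\mP$ if and only if $\mu_0\in\mP$ and, for each $i\geq1$, either $\mu_i=\emptyset$ or $\mu_i=(s,\nu)$ with $s\geq1$ and $\nu\in\mP$.

Put $w=1+t+\cdots+t^{r-2}$ and $D=1-t-\cdots-t^r$. The compositions without $r-1$ consecutive parts $1$ have generating function
\[w\Big(1-\frac{t^2w}{1-t}\Big)^{-1}=\frac{(1-t)w}D.\]
A nonempty composition in $\mP$ is one of these, followed by an arbitrary positive part. So the generating functions for $\mu_0$ and for $\mu_i$ with $i\geq1$ are, respectively,
\[1+\frac{tw}D=\frac{1-t^r}D,\qquad1+\frac t{1-t}\cdot\frac{1-t^r}D=\frac1D.\]
Hence $\sum_{m,n}|\mP_{m,n}|z^mt^n=(1-t^r)/(D-z)$, and $|\mP_{m,n}|=\operatorname{rank}W_{m,n}$ by \eqref{hil}. A spanning family of this size in the free module $W_{m,n}$ is a basis.
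\end{proof}

\begin{cor}\label{fix}
The $K_\al$ such that each part $1$ of $\al$ is last or is next to a zero form a $\bZ$-basis of WPQSym. The subfamily $\{K_\al\}_{\al\in\PC}$ spans a direct summand, which has a free complement of infinite rank in every positive weight.
\end{cor}
\begin{proof}
The stated index set is $\mP$ for $r=2$, and it contains $\PC$ by \eqref{pc}. For $j\geq1$ and $n\geq2$, both $(1,0^j)$ and $(1,0^j,n-1)$ belong to $\mP\setminus\PC$.
\end{proof}

\begin{rem}
The proof of \cite[Theorem 3.6]{Li} uses the claim that every $K_\be$ equals some $K_\al$ with $\al\in\PC$. This already fails for $\be=(1,0)\notin\PC$. Indeed, $K_{(0^i,1,0^j)}$ is $N_{(0^i,1,0^j)}$ plus shorter terms, so the $K_\al$ of weight $1$ are linearly independent.
\end{rem}

\section{Rota-Baxter algebras and the descent-to-peak map}

\subsection{The free Rota-Baxter algebra}
A \textit{Rota-Baxter operator} of weight $\la$ on a commutative algebra is a linear map $Q$ such that
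\[Q(y)Q(y')=Q\big(yQ(y')+Q(y)y'+\la yy'\big).\]
By \cite[Theorem 4.1]{GK}, the free commutative unitary Rota-Baxter $k$-algebra of weight $\la$ on one generator $x$ is $k[x]\otimes\Sh_\la^+(x)$, with the operator $x^n\otimes\al\mapsto1\otimes(n,\al)$. On $\WQ_k$, the map $P(M_\al)=M_{(0,\al)}$ is a Rota-Baxter operator of weight $1$. By \cite[Theorem 5.2]{Li}, it preserves $\WP_\bQ$. The next theorem gives the integral structure behind this.

\begin{theorem}\label{rb}
Assume {\rm(U)}. Then $\WP_k^{(q)}$ is a Hopf subalgebra of $\WQ_k$, isomorphic to $\Sh_\la^+(x)$ with the deconcatenation coproduct, and it is stable under $\la P$. Moreover, $k[x]\otimes\WP_k^{(q)}$, with the operator
\[x^n\otimes N_\al\longmapsto1\otimes N_{(n,\al)},\]
is the free commutative unitary Rota-Baxter $k$-algebra of weight $1+q$ on $x$. In particular, $\bZ[x]\otimes\WP$ is the free one of weight $2$ over $\bZ$.
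\end{theorem}
\begin{proof}
By Theorem \ref{str}, $\WP_k^{(q)}=L$. We have $\Delta(N_\al)=\sum_{\be\ga=\al}N_\be\otimes N_\ga$. For $\al\neq\emptyset$ the antipode satisfies $S(N_\al)=-\sum_{\be\ga=\al,\,\ga\neq\emptyset}S(N_\be)N_\ga$, so it preserves $L$ by induction on the length. Also $\la P(N_\al)=N_{(0,\al)}$. The other assertions follow from \eqref{iso} and the theorem of \cite{GK} just quoted.
\end{proof}

\subsection{The descent-to-peak map}
Now take $(k,q)=(\bQ,1)$. For $\al=(0^{i_1},s_1,\dots,0^{i_p},s_p,0^{i_{p+1}})$ with all $s_l\geq1$, Li defines
\[\Theta(F_\al)=\sum_\be u_{\al\be}K_\be,\qquad u_{\al\be}=2^{-\ell_0(\al)}\prod_{l=1}^{p+1}\binom{i_l-1}{j_l-1}.\]
The sum is over all $\be=(0^{j_1},s_1,\dots,0^{j_p},s_p,0^{j_{p+1}})$. Here $\binom{i-1}{j-1}$ means $1$ if $i=j=0$, and otherwise it vanishes unless $1\leq j\leq i$. This map extends Stembridge's descent-to-peak map; see \cite[Theorem 4.7]{Li}. The kernel of the classical map is spanned by differences $F_\al-F_\be$, and is studied in \cite{CZ}. For $\Theta$ we obtain the following description, which replaces the one given after \cite[Theorem 4.7]{Li}.

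\begin{theorem}\label{theta}
The map $\Theta$ sends $\WQ_\bQ$ onto itself. Its kernel is spanned by the elements
\[\sum_{i+j=m}\big(F_{(\be,0^i,2,0^j)\odot\ga}-F_{(\be,0^i,1,1,0^j)\odot\ga}\big),\]
where $(\be,m,\ga)$ runs over the reduced triples.
\end{theorem}
\begin{proof}
Identify $F_\al$ with $v_\al$. Then $\Theta=\Psi\circ C$, where $C(v_\al)=\sum_\be u_{\al\be}v_\be$. Let $\kappa$ be the substitution in $A$ that sends $a$ to $a/(2-a)$ and fixes $h_n$ for $n\geq1$. By \eqref{rib}, each $R_\be$ is a product of powers of $a$ and of ribbons indexed by its maximal runs of positive parts. Since
\[\Big(\frac a{2-a}\Big)^j=\sum_{i\geq j}2^{-i}\binom{i-1}{j-1}a^i,\]
we get $\kappa(R_\be)=\sum_\al u_{\al\be}R_\al$. So $\kappa$ is the transpose of $C$, and $\Psi_Z\circ C=\Psi_{\kappa(Z)}$.

Now $\kappa(T)=T$ and $\kappa(U)=\sum_{j\geq1}2^{-j}U^j$. By Lemma \ref{change}, $\Psi_{\kappa(Z)}=g''\circ\Psi_Z$ for an automorphism $g''$ of $L$. With $g$ as in Lemma \ref{fac}, we obtain $\Theta=g\circ g''\circ g^{-1}\circ\Psi$. Thus $\Theta$ has image $L=\WQ_\bQ$ and the same kernel as $\Psi$, which is given by Theorem \ref{rel}.
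\end{proof}

\begin{rem}
Two further maps in \cite{Li} are defined by means of the basis asserted in \cite[Theorem 3.6]{Li}, so we indicate how they are affected.

(1) The projection $\rho:\WP\to\mathrm{PQSym}$ of \cite[Theorem 4.4]{Li} is well defined. It is prescribed to send $K_{(0^i,\nu,0^j)}$, for a nonempty composition $\nu$, to $K_\nu$ times a scalar depending only on $i,j$. It fixes $1$ and sends all other $K_\al$ to $0$. Compare the two terms of \eqref{rel2} with the same $i$. Either both are sent to $0$, or they are sent to the same multiple of $K_{(\be_0,2)\odot\ga_0}$ and of $K_{(\be_0,1,1)\odot\ga_0}$, for some compositions $\be_0,\ga_0$. These two functions are equal, by \eqref{rel2} with $m=0$. So the prescription respects all relations.

(2) No linear operator $\hat P$ satisfies the identity $\hat P\circ\Theta=\Theta\circ P$ of \cite[Theorem 5.4]{Li}. Indeed, $M_2=F_2-F_{11}$ lies in $\Ker\Theta$. But $P(M_2)=F_{02}-F_{011}-M_2$, and by Example \ref{ex},
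\[\Theta(P(M_2))=\tfrac12(K_{02}-K_{011})=M_2\neq0.\]
\end{rem}

\begin{thebibliography}{BMSW}

\bibitem[BMSW]{BMSW} N. Bergeron, S. Mykytiuk, F. Sottile, S. van Willigenburg: \textit{Shifted quasisymmetric functions and the Hopf algebra of peak functions}, Discrete Math. \textbf{246} (2002), 57--66.

\bibitem[CZ]{CZ} W. L. Clark, Y. Zhuang: \textit{On kernels of descent statistics}, arXiv:2306.15809.

\bibitem[GGP]{GGP} X. Gao, L. Guo, X.-S. Peng: \textit{Multi-quasisymmetric functions with semigroup exponents, Hopf algebras and Rota-Baxter algebras}, arXiv:2406.14800.

\bibitem[GKL]{GKL} I. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh, J.-Y. Thibon: \textit{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem[Ge]{Ge} I. Gessel: \textit{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--301.

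\bibitem[GV1]{GV1} D. Grinberg, E. A. Vassilieva: \textit{A $q$-deformation of enriched $P$-partitions}, S\'em. Lothar. Combin. \textbf{86B} (2022), arXiv:2202.06153.

\bibitem[GV2]{GV2} D. Grinberg, E. A. Vassilieva: \textit{The algebra of extended peaks}, arXiv:2301.00309.

\bibitem[GK]{GK} L. Guo, W. Keigher: \textit{Baxter algebras and shuffle products}, Adv. Math. \textbf{150} (2000), 117--149.

\bibitem[GTY]{GTY} L. Guo, J.-Y. Thibon, H. Yu: \textit{Weak composition quasi-symmetric functions, Rota-Baxter algebras and Hopf algebras}, arXiv:1702.08011.

\bibitem[GTY2]{GTY2} L. Guo, J.-Y. Thibon, H. Yu: \textit{The Hopf algebras of signed permutations, of weak quasi-symmetric functions and of Malvenuto-Reutenauer}, arXiv:1912.12721.

\bibitem[KLT]{KLT} D. Krob, B. Leclerc, J.-Y. Thibon: \textit{Noncommutative symmetric functions II: Transformations of alphabets}, Internat. J. Algebra Comput. \textbf{7} (1997), 181--264.

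\bibitem[KT]{KT} D. Krob, J.-Y. Thibon: \textit{Higher order peak algebras}, arXiv:math/0411407.

\bibitem[Li]{Li} Y. Li: \textit{On weak peak quasisymmetric functions}, arXiv:1708.08329.

\bibitem[Ste]{Ste} J. Stembridge: \textit{Enriched $P$-partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}

\end{document}
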